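\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divi}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\allowdisplaybreaks

\begin{document}

\title[Contribution of jumping numbers for linear centers]{Contribution of jumping numbers for linear centers in arbitrary position}
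\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumers and Veys gave a numerical criterion for an exceptional divisor to contribute jumping numbers when it is a projective space blown up at centers lying in one hyperplane. We treat any number of disjoint linear centers in arbitrary position, in every dimension. Outside one explicit family of configurations, contribution is equivalent to survival in the log canonical model and to three numerical conditions. For that family we determine all contributed numbers. It yields isolated singularities in every dimension at least three for which the conjecture of Smith and Thompson fails. We also show that the criterion fails for non-linear centers, and that the conjecture fails already with one infinitely near center.
\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of an effective divisor $D$ on a smooth complex variety $X$ are the values of $\lambda$ at which the multiplier ideal $\J(X,\lambda D)$ drops. A log resolution provides candidates for these numbers, but many of its exceptional divisors are responsible for none of them. For curves on smooth surfaces, Smith and Thompson \cite{ST07} proved that the divisors which contribute a jumping number are exactly those which survive in the log canonical model, and they conjectured the same in all dimensions. Tucker \cite{Tuc10} studied contribution on surfaces with rational singularities.

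Baumers and Veys \cite{BV16} disproved the conjecture with a non-isolated surface singularity in $\A^3$. Their most general positive result \cite[Proposition 5.3]{BV16} concerns a divisor $E$ on an $n$-fold which is created as a $\PP^{n-1}$ by a point blow-up, and is then blown up at centers $Z_l$ \emph{all lying in one hyperplane}. Let $V\subset\PP^{n-1}$ be the reduced hypersurface cut out by the rest of the total transform of $D$. Let $d$ be its degree and $\mu_l$ its multiplicity along $Z_l$. They show that contribution and survival are both equivalent to
\begin{equation}\label{eq:BV}
d\geq n+1\quad\text{and}\quad d-\mu_l\geq\dim Z_l+2\ \text{ for all }l,
\end{equation}
and that $E$ then contributes $1-1/a$, where $a$ is the multiplicity of $E$ in the total transform of $D$. The hypothesis already excludes three general points in a plane.

The aim of this paper is to remove it. We allow any number of disjoint linear centers, of any dimensions and in any position. Only the centers with $\mu_l>\codim Z_l$ play a role, and we discard the others. We prove that the equivalence persists once \eqref{eq:BV} is supplemented with
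\[
\mu_l+\mu_{l'}<d\quad\text{whenever } l\neq l' \text{ and }\dim Z_l+\dim Z_{l'}=n-2,
\]
and that $1-1/a$ is then contributed (Theorem \ref{thm:main}). There is exactly one kind of exception: $d=n+2$, and there are at least three centers, which span $\PP^{n-1}$. We call these configurations \emph{special}. For them $1-1/a$ is never contributed, and we determine which numbers are (Theorem \ref{thm:special}). It follows that the conjecture of Smith and Thompson holds for $E$ whenever the tangent cone is reduced and the centers are points.

The restrictions that remain are necessary. Special configurations give counterexamples to the conjecture with isolated singularities, for every $n\geq3$. A single non-linear center, the Veronese surface, gives another counterexample, and so does a single pair of infinitely near points in $\PP^2$. We do not consider divisors created by blowing up a center of positive dimension.

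The main work is a non-vanishing theorem for forms of degree $d-n-1$ with prescribed multiplicities (Theorem \ref{thm:adjoint}). Formulas for the jumping numbers or the spectrum of a cone are known for hyperplane arrangements \cite{Bud08}, for plane curves with ordinary singularities \cite{Yoo18} and for hypersurfaces with isolated singularities \cite{JSY25}. In our setting the number of such forms is also given by a formula, as a difference of two terms, and the problem is to decide when it is zero. For hyperplane arrangements this is answered by Crapo's theorem on the beta invariant \cite{Cra67}, and the first step of our proof is modelled on the deletion and restriction argument behind it. The use of Nadel vanishing to show that singularities impose independent conditions is standard, see \cite[Section 2]{Laz09}. In a different direction, Budur, Shi and Zuo \cite{BSZ26} recently showed that every divisor on the log canonical model gives a root of the Bernstein--Sato polynomial.

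Section \ref{sec:basic} fixes the setting and lists the results we quote. In Section \ref{sec:prelim} we translate contribution and contraction into statements about $V$, and collect geometric and numerical constraints on the centers. The main theorem is proved in Section \ref{sec:positive}. Section \ref{sec:special} deals with the special configurations, and Section \ref{sec:counter} contains the counterexamples.

\section{Basic notions}\label{sec:basic}

Throughout, $X$ is a smooth complex variety of dimension $n\geq3$, $D$ is an effective divisor on $X$, and $\pi:Y\to X$ is a log resolution which is an isomorphism outside $D$. We put $K_\pi=K_Y-\pi^*K_X$ and $\Delta=(\pi^*D)_{red}$. The multiplier ideals are $\J(X,\lambda D)=\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D})$. By the log canonical model we mean that of $(X,D_{red})$, which is the relative Proj of $\bigoplus_k\pi_*\Oc_Y(k(K_Y+\Delta))$.

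\begin{defn}[\cite{ST07}]
Let $E\subset Y$ be an exceptional prime divisor with multiplicity $a$ in $\pi^*D$. A number $\lambda>0$ with $\lambda a\in\Z$ is a \emph{candidate} for $E$. We say that $E$ \emph{contributes} a candidate $\lambda$ if
\[\J(X,\lambda D)\neq\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D}+E).\]
\end{defn}

Our divisors $E$ lie over a point, so we may and do assume that $X$ is affine.

\begin{prop}[{\cite[Proposition 4.3, Lemma 3.12, Corollary 4.6]{BV16}}]\label{prop:BV}
Suppose that $\pi(E)$ is a point.
\begin{enumerate}
\item $E$ contributes a candidate $\lambda$ if and only if $H^0(E,K_E-\floor{\lambda\pi^*D}|_E)\neq0$.
\item Let $R_k$ be the image of $H^0(Y,k(K_Y+\Delta))$ in $H^0(E,k(K_Y+\Delta)|_E)$. Then $E$ is not contracted in the log canonical model if and only if $\limsup_k k^{1-n}\dim R_k>0$.
\item If $E$ contributes a jumping number, then it is not contracted in the log canonical model.
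\end{enumerate}
\end{prop}

Part (3) rests on the theorem of Smith and Tucker in the appendix to \cite{BV16}. We also use two vanishing theorems \cite[Sections 9.1 and 9.4]{Laz04}. \emph{Nadel vanishing} gives $H^1(\PP^{n-1},\J(\Gamma)(s))=0$ for an effective $\Q$-divisor $\Gamma$ with $\deg\Gamma<s+n$. \emph{Relative Kawamata--Viehweg vanishing} gives $R^1\pi_*\Oc_Y(K_Y+\ceil{M})=0$ for a $\pi$-nef $\Q$-divisor $M$ supported on $\Delta$.

From now on we assume that $E$ is \emph{created by a point blow-up}. This means that $\pi$ is a composite of proper birational morphisms
\[Y\xrightarrow{\ \rho\ }X_1\longrightarrow X_0\longrightarrow X,\]
where $X_0$ is smooth, $X_1$ is the blow-up of $X_0$ at a point $o$, and $E$ is the strict transform of the exceptional divisor $P\cong\PP^{n-1}$. Let $F=\prod_if_i^{b_i}$ be the initial form at $o$ of the total transform of $D$, factored into irreducibles. It has degree $a$. Put $V_i=\{f_i=0\}\subset P$ and $V=\sum_iV_i$.

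\begin{defn}
A reduced hypersurface $V\subset P=\PP^{n-1}$ is \emph{ordinary} if
\begin{itemize}
\item the locus where $(P,V)$ is not log canonical is a disjoint union of smooth irreducible subvarieties $Z_l$, called the \emph{centers}, and
\item after blowing up the centers, the total transform of $V$ has strict normal crossings support near the exceptional divisors.
\end{itemize}
It is \emph{special} if moreover $\deg V=n+2$ and the centers are linear, are at least three in number, and span $P$.
\end{defn}

If $E\to P$ is the blow-up of disjoint smooth subvarieties, then $V$ is ordinary. Its centers are those subvarieties along which the multiplicity of $V$ exceeds the codimension. The definition is more general, since it allows arbitrary log canonical singularities away from the centers.

\begin{nota}\label{nota}
For an ordinary $V$, put
\[c_l=\codim Z_l,\quad r_l=n-c_l,\quad d_i=\deg V_i,\quad \mu_{il}=\mult_{Z_l}V_i,\quad e_{il}=d_i-\mu_{il}.\]
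Let $d$, $\mu_l$ and $e_l$ be the sums of $d_i$, $\mu_{il}$ and $e_{il}$ over $i$, and put
\[t=d-n-1,\qquad m_l=\mu_l-c_l\geq1.\]
Then $c_l\geq2$, $r_l=\dim Z_l+1$, and
\begin{equation}\label{eq:e}
e_l=t+1-m_l+r_l.
\end{equation}
If $V'$ is a union of components of $V$, we write $d',t',\mu'_l,e'_l,m'_l$ for the same quantities computed with $V'$, for every center $Z_l$ of $V$. The hypersurface $V'$ is ordinary, and its centers are the $Z_l$ with $m'_l\geq1$.
\end{nota}

\begin{defn}
An \emph{adjoint form} of $V$ is a non-zero form of degree $t$ with multiplicity at least $m_l$ along every center $Z_l$.
\end{defn}

\section{Preliminary results}\label{sec:prelim}

\subsection{Reduction to the tangent cone}
If $V$ is ordinary and $\Gamma=\sum w_iV_i$ with $0\leq w_i<1$, then $\J(\Gamma)$ is trivial away from the centers, and near a center it is computed by one blow-up. Hence
\begin{equation}\label{eq:J}
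\J(\Gamma)=\bigcap_l\mathcal I_{Z_l}^{\floor{\mult_{Z_l}\Gamma}-c_l+1},
\end{equation}
where a power with non-positive exponent is the unit ideal.

\begin{lem}\label{lem:contribution}
For a candidate $\lambda$, put $\Gamma_\lambda=\sum\{\lambda b_i\}V_i$, where $\{\cdot\}$ is the fractional part. Then $E$ contributes $\lambda$ if and only if
\[H^0\big(P,\J(\Gamma_\lambda)(\deg\Gamma_\lambda-n)\big)\neq0.\]
If $V$ is ordinary and $a>1$, then $E$ contributes $1-1/a$ if and only if $V$ has an adjoint form.
\end{lem}

\begin{proof}
Let $\sigma=\rho|_E$, and let $H$ be the pullback to $E$ of a hyperplane. The total transform of $D$ on $X_1$ is $aP+D_1$, with $D_1|_P=\divi F$. Since $\lambda a\in\Z$, we have $\floor{\lambda\pi^*D}=\lambda a\rho^*P+\floor{\lambda\rho^*D_1}$. Rounding commutes with restriction to $E$, because $\Delta$ has normal crossings. So
\[K_E-\floor{\lambda\pi^*D}|_E\sim(\lambda a-n)H+K_\sigma-\floor{\lambda\sigma^*\divi F}.\]
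The direct image on $P$ is $\J(\lambda\divi F)(\lambda a-n)\cong\J(\Gamma_\lambda)(\deg\Gamma_\lambda-n)$, and Proposition \ref{prop:BV}(1) applies.

For $\lambda=1-1/a$ we have $\Gamma_\lambda=V-\frac1a\divi F$. Its degree is $d-1$, and its multiplicity along $Z_l$ lies in $[\mu_l-1,\mu_l)$. Now use \eqref{eq:J}.
\end{proof}

Let $f=\prod f_i$, and let $\Omega$ generate $H^0(P,\omega_P(n))$. We identify a form $g$ of degree $k(d-n)$ with the rational $k$-canonical form $g\,(\Omega/f)^k$.

\begin{lem}\label{lem:residue}
Let $V$ be ordinary, and let $A_k$ be the space of forms of degree $k(t+1)$ with multiplicity at least $km_l$ along every $Z_l$. Then $R_k\subseteq A_k$. If $X_0=X$, then $R_1=A_1$.
\end{lem}

\begin{proof}
An element of $R_k$ is the residue along $E$ of a $k$-canonical form with logarithmic poles along $\Delta$. Computing the residue on $X_1$ shows that it is regular on $P\setminus V$. It has logarithmic poles along the normal crossings divisor $(\Delta-E)|_E$, so its pole order along any divisor over $P$ is at most $k$. It is therefore of the form $g\,(\Omega/f)^k$. As $\Omega/f$ has a pole of order $m_l+1$ on the blow-up of $Z_l$, we get $g\in A_k$.

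If $X_0=X$, then $D_1\equiv-aP$ is nef over $X$. Put $B=(\rho^*D_1)_{red}=\ceil{\eps\rho^*D_1}$, with $\eps>0$ small. By relative vanishing, $H^0(Y,K_Y+B+E)$ surjects onto $H^0(E,K_E+B|_E)$. The latter space consists of the forms of degree $d-n$ in $\J((1-\eps)V)$, so it is $A_1$ by \eqref{eq:J}. Finally, $B+E\leq\Delta$.
\end{proof}

In particular, if $X_0=X$ and $A_1$ defines a birational map from $P$ to its image, then $E$ is not contracted in the log canonical model.

\subsection{Pairs of centers}
In the rest of this section, $V$ is any ordinary hypersurface with linear centers. In coordinates $(x,y)$ with $Z_l=\{y=0\}$, the number $e_{il}$ is the degree of $f_i$ in the variables $x$. We say that $V_i$ is a \emph{cone at $Z_l$} if $e_{il}=0$. We write $\partial_l$ for a general linear combination of the $\partial/\partial x_j$. This operator does not lower the multiplicity of a form along $Z_l$, and lowers other multiplicities by at most one. Moreover $\partial_l^jh\neq0$ if $j$ is at most the $x$-degree of $h$.

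Let $Z_\al\neq Z_\be$ be centers, and let $J=J_{\al\be}$ be their linear span. The pair is \emph{complementary} if $J=P$. It is \emph{tight for $V'$} if $m'_\al+m'_\be=t'+1$, and simply \emph{tight} if this holds for $V'=V$. Put
\[\tau_i=\mu_{i\al}+\mu_{i\be}-d_i.\]

\begin{lem}\label{lem:pair}
Let $V'$ be a union of components of $V$.
\begin{enumerate}
\item We have $\tau_i\leq1$, and $\tau_i=1$ implies $J\subseteq V_i$. Moreover $m'_\al+m'_\be\leq t'+1$.
\item The pair is tight for $V'$ if and only if $\codim J$ components of $V'$ have $\tau_i=1$ and all others have $\tau_i=0$. If in this case $\dim Z_\al>0$, then the components with $\tau_i=1$ are cones at $Z_\al$.
\item If the pair is complementary and tight for $V'$, then every other center $Z_l$ satisfies $m'_l\leq-1$, and $\mu_{il}\leq1$ for all components $V_i$ of $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates $(x,y,z)$ with $Z_\al=\{y=z=0\}$ and $Z_\be=\{x=z=0\}$. A monomial of $f_i$ has $x$-degree at most $e_{i\al}$ and $y$-degree at most $e_{i\be}$, so its $z$-degree is at least $\tau_i$. Since $J$ meets every neighborhood of $Z_\al$, the divisor $V$ has strict normal crossings at the generic point of $J$. Hence $\tau_i\leq1$, and at most $\codim J$ components contain $J$. Now (1) and the first claim of (2) follow from the identity
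\[\sum_{V_i\subseteq V'}\tau_i=\codim J-(t'+1-m'_\al-m'_\be).\]

If $\tau_i=1$, then $f_i=\sum_jz_jh_{ij}(x,y)+O(z^2)$, with $h_{ij}$ of bidegree $(e_{i\al},e_{i\be})$. On the exceptional divisor $Z_\al\times\PP^{c_\al-1}$ over $Z_\al$, the strict transform of $V_i$ is defined by the part of $f_i$ of $x$-degree $e_{i\al}$. These divisors are transversal along $\{z=0\}=Z_\al\times Z_\be$. So in the tight case the determinant of the square matrix $(h_{ij})$ has no zero on $Z_\al\times Z_\be$. Its $x$-degree is $\sum_{\tau_i=1}e_{i\al}$, which must vanish if $\dim Z_\al>0$.

In (3), the components of $V'$ are bihomogeneous in $(x,y)$. They define a strict normal crossings divisor on the exceptional divisor $Z_\al\times Z_\be$, and $V'$ is its pullback under the $\C^*$-bundle $P\setminus(Z_\al\cup Z_\be)\to Z_\al\times Z_\be$. The projective variety $Z_l$ maps finitely onto a subvariety of codimension $c_l-1$. Thus $\mu_{il}\leq1$ and $\mu'_l\leq c_l-1$.
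\end{proof}

We use the following consequences without further comment. A cone at one center has multiplicity at most one along the others, and a component which is a cone at two centers is a hyperplane. If $V'$ has no hyperplane component, a non-complementary pair that is tight for $V'$ has $\codim J\geq2$. In particular $n\geq4$ in that case.

\subsection{Counting conditions}
Let $S=\bigoplus_s S_s$ be the homogeneous coordinate ring of $P$, and let $I_l$ be the ideal of $Z_l$. We say that $(s;(\nu_l))$ is \emph{independent} if $S_s\to\bigoplus_l(S/I_l^{\nu_l})_s$ is surjective.

\begin{lem}\label{lem:indep}
Suppose that $t\geq0$ and $\mu_l<d$ for all $l$, and let $Z_1$ be any center. The following are independent:
\begin{enumerate}
\item $(t;(m_l))$;
\item $(t+2;(m_l+1))$;
\item $(t+1;m_1+1,(m_l)_{l\neq1})$;
\item $(t-1;m_1-1,(m_l)_{l\neq1})$, provided that some component $V_i$ satisfies $d_i\geq3$ and $2\mu_{il}<d_i$ for all $l\neq1$.
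\end{enumerate}
\end{lem}

\begin{proof}
The centers are disjoint and the ideals $I_l^\nu$ are saturated. So Nadel vanishing shows that $(s;(\nu_l))$ is independent if there is a $\Gamma$ with $\deg\Gamma<s+n$ and $\J(\Gamma)=\bigcap\mathcal I_{Z_l}^{\nu'_l}$, where $\nu'_l\geq\nu_l$. Let $\eps>0$ be small and rational.

For (1), take $\Gamma=(1-\frac1d-\eps)V$ and use \eqref{eq:J}. For (2), take $\Gamma=(1-\eps)V+\eps G$, where $G$ is a fixed general hypersurface of large degree with multiplicity $\mu_l$ along each $Z_l$. By Bertini's theorem, \eqref{eq:J} holds for this $\Gamma$ too. For (4), put
\[\Theta=(1-\eps)\tfrac2{d_i}V_i+\eps\tfrac2dV.\]
This divisor has degree $2$ and coefficients in $(0,1)$. Its multiplicity is less than $2$ along $Z_1$ and less than $1$ along the other centers. Take $\Gamma=V-(1+\eps')\Theta$ with $0<\eps'\ll\eps$.

For (3), let $l\neq1$. The linear forms in $I_1$ restrict to all linear forms on $Z_l$, and $m_l\leq t$ by Lemma \ref{lem:pair}(1). So every class in $(S/I_l^{m_l})_{t+1}$ is represented by a sum $\sum y_jh_j$, with $y_j\in I_1$ linear and $h_j\in S_t$. By (1), we can choose the $h_j$ in $I_{l'}^{m_{l'}}$ for all $l'\neq l$. The image of $S_{t+1}$ therefore contains every summand with $l\neq1$. It also surjects onto the remaining one.
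\end{proof}

We say that $V$ is of \emph{type I} if $t<0$ or $m_l>t$ for some $l$, and of \emph{type II} if it has a complementary tight pair. The next lemma turns the absence of an adjoint form into numerical restrictions.

\begin{lem}\label{lem:count}
Suppose that $V$ has no adjoint form and is not of type I or II. Put $u_l=t+1-m_l$.
\begin{enumerate}
\item There are at least three centers, and they span $P$.
\item If $d_i\geq3$, then $2\mu_{il}\geq d_i$ for at least two centers. Consequently $e_{il}\geq d_i/2-1$ for every $l$, and $V_i$ is not a cone at any center.
\item There are a center $Z_1$ and numbers $z_l>0$ such that
\[(t+1)e_1\leq dm_1\qquad\text{and}\qquad\sum_{l\neq1}z_l(u_1e_l-\mu_1m_l)\leq0.\]
\end{enumerate}
\end{lem}

\begin{proof}
If the centers lie in a hyperplane, the $t$-th power of its equation is an adjoint form. If there are only two centers and they are complementary, then $m_\al+m_\be\leq t$, and $y_1^{m_\al}x_1^{t-m_\al}$ is an adjoint form, in the coordinates of Lemma \ref{lem:pair}. This proves (1). In particular $t\geq1$.

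Fix $l$ and drop it from the notation. Let $\phi(M,U)$ be the probability that $n-1$ balls, drawn without replacement from $M$ marked and $U$ unmarked balls, include at least $c$ marked ones. Encode a monomial of degree $s$ by $s$ stars and $n-1$ bars, listing first the $c$ variables that generate $I$. It lies outside $I^\nu$ if and only if at least $c$ bars occur in the first $\nu+c-1$ places. Hence
\[\frac{\dim(S/I^\nu)_s}{\dim S_s}=\phi(M,U)\qquad\text{for }M=\nu+c-1,\quad M+U=s+n-1.\]
Put $\kappa(M,U)=\frac{cr}n\binom Mc\binom Ur\big/\binom{M+U}n$. We claim that
\begin{equation}\label{eq:diff}
\begin{aligned}
\phi(M,U)-\phi(M-1,U)&=\kappa(M,U)/M,\\
\phi(M,U-1)-\phi(M,U)&=\kappa(M,U)/U.
\end{aligned}
\end{equation}
To see this, order the balls at random and draw the first $n-1$. Deleting a random marked ball destroys the event exactly when the first $n$ balls include precisely $c$ marked ones, the $n$-th is unmarked, and the deleted ball is one of those $c$. This gives the first formula. Deleting a random unmarked ball creates the event exactly when the first $n$ balls include precisely $r$ unmarked ones, the $n$-th is marked, and the deleted ball is one of those $r$. This gives the second.

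Write $\phi^0$ and $\kappa^0$ for the values at $(\mu-1,e-1)$. We have $\kappa^0>0$, since $1\leq m\leq t$. From \eqref{eq:diff}, using $\mu-c=m$ and $e-r=u$, we get
\begin{gather*}
\phi(\mu-2,e-1)-\phi^0=-\frac{\kappa^0}{\mu-1},\qquad \phi(\mu-1,e-2)-\phi^0=\frac{\kappa^0}{e-1},\\
\phi(\mu,e-1)-\phi^0=\frac t{d-1}\cdot\frac{\kappa^0}m,\qquad \phi(\mu-1,e)-\phi^0=-\frac t{d-1}\cdot\frac{\kappa^0}u,\\
\phi(\mu,e)-\phi^0=\frac t{d(d-1)}\cdot\frac{\kappa^0}{mu}\big((t+1)e-dm\big).
\end{gather*}
As there is no adjoint form, the surjection in Lemma \ref{lem:indep}(1) is bijective, so $\sum_l\phi_l^0=1$. Each of the other parts of that lemma says that a sum of values of the $\phi_l$ is at most $1$. Put $z_l=\kappa^0_l/(m_lu_l)$. Parts (2) and (3) then give, for any choice of $Z_1$,
\begin{gather}
\sum_lz_l\big((t+1)e_l-dm_l\big)\leq0,\label{eq:V}\\
u_1z_1\leq\sum_{l\neq1}m_lz_l.\label{eq:N}
\end{gather}

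Suppose that the first claim of (2) fails. Then Lemma \ref{lem:indep}(4) applies for some $Z_1$. Together with \eqref{eq:N} it gives
\[\sum_{l\neq1}\frac{\kappa^0_l}{e_l-1}\leq\frac{\kappa^0_1}{\mu_1-1}\leq\frac{m_1}{\mu_1-1}\sum_{l\neq1}\frac{\kappa^0_l}{u_l}.\]
So some $l\neq1$ satisfies $(e_l-1)/u_l\geq(\mu_1-1)/m_1$, that is,
\[(r_l-1)/u_l\geq(c_1-1)/m_1.\]
But $r_l\leq c_1$ by disjointness, and $u_l\geq m_1$ by Lemma \ref{lem:pair}(1). Both must be equalities, so $V$ is of type II, a contradiction. Given any $l$, we can now choose $l'\neq l$ with $2\mu_{il'}\geq d_i$. Lemma \ref{lem:pair}(1) gives $e_{il}\geq\mu_{il'}-1\geq d_i/2-1$.

For (3), use \eqref{eq:V} to choose $Z_1$ with $dm_1-(t+1)e_1\geq0$. By \eqref{eq:V} and \eqref{eq:N},
\[\sum_{l\neq1}z_l\big((t+1)e_l-dm_l\big)\leq\frac{dm_1-(t+1)e_1}{u_1}\sum_{l\neq1}m_lz_l.\]
The fraction on the right equals $(t+1)\mu_1/u_1-d$, and the claim follows.
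\end{proof}

\begin{lem}\label{lem:special}
Let $V$ be special. Then all $m_l=1$, and $\C^n$ is the direct sum of the vector spaces underlying the centers. If $V$ has no hyperplane component, then $n=4$, the centers are four points, and $\mult_ZV<\codim Z$ for every point or line $Z$ disjoint from them.
\end{lem}

\begin{proof}
We have $t=1$, so $m_l=1$ by Lemma \ref{lem:pair}(1). Lemma \ref{lem:indep}(1) shows that the sum is direct. All pairs are tight, none is complementary, and $e_l=2$ for every point center.

Assume that there is no hyperplane component, so that $n\geq4$. By Lemma \ref{lem:pair}(2), at most one center has positive dimension, and if $Z_\al$ does, then at least two components are cones at $Z_\al$. Each of them adds at least $d_i-1$ to $e_l=2$, for each of the two or more point centers. So there are exactly two such cones, and they are quadrics. Any further component would be a cone at two points. Hence $d=4<n+2$, a contradiction.

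So the centers are $n$ points. If there were quadric cones at three of them, a fourth would have $e_l\geq3$. Choose two centers $Z_\al,Z_\be$ at which there is no quadric cone. The $n-2$ components with $\tau_i=1$ then have degree at least $3$, while $\sum_i(d_i-\tau_i)=e_\al+e_\be=4$. Thus $n=4$, and $V$ consists of two cubics. If one were triple at a center, the other would be triple at the remaining three, which is impossible. So both are double at all four centers.

Taking the centers as coordinate points, each cubic has an equation $x_1x_2x_3x_4\sum_j\gamma_j/x_j$, with all $\gamma_j\neq0$. Such a cubic is smooth away from the four points, and meets the coordinate planes only in the coordinate lines. Its tangent plane is constant along each of these lines. The two cubics are transversal at the general point of each coordinate line, hence along the whole line minus the centers. A common line missing the centers would meet a coordinate line at a singular point of the intersection of the cubics, so there is none.
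\end{proof}

\section{Positive answers for linear centers}\label{sec:positive}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $E$ be created by a point blow-up. Suppose that $V$ is ordinary and not special, and that its centers are all linear or all contained in one hyperplane. Then the following are equivalent:
\begin{enumerate}
\item $E$ contributes a jumping number of $(X,D)$;
\item $E$ is not contracted in the log canonical model of $(X,D_{red})$;
\item $d\geq n+1$, every center satisfies $d-\mu_l\geq\dim Z_l+2$, and $\mu_l+\mu_{l'}<d$ for any two distinct centers with $\dim Z_l+\dim Z_{l'}=n-2$.
\end{enumerate}
If these conditions hold, then $E$ contributes $1-1/a$.
\end{thm}

The case of centers in a hyperplane is essentially \cite[Proposition 5.3]{BV16}; there the last condition in (3) is vacuous. In Notation \ref{nota}, the three conditions read $t\geq0$, $m_l\leq t$ and $m_l+m_{l'}\leq t$. The implication (1) $\Rightarrow$ (2) is Proposition \ref{prop:BV}(3).

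\subsection{Contraction in the log canonical model}
Suppose that (3) fails. If $t<0$, then $\dim A_k\leq1$. If $m_l\geq t+1$, then all forms in $A_k$ define cones with a common vertex. If two complementary linear centers have $m_l+m_{l'}\geq t+1$, then the forms in $A_k$ are bihomogeneous of one fixed bidegree. In all cases $\dim A_k=O(k^{n-2})$. By Lemma \ref{lem:residue} and Proposition \ref{prop:BV}(2), $E$ is contracted. This proves (2) $\Rightarrow$ (3).

\subsection{Contribution of jumping numbers}
By Lemma \ref{lem:contribution}, it remains to show that (3) implies the existence of an adjoint form. For centers in a hyperplane, take the $t$-th power of its equation. For linear centers we prove the following.

\begin{thm}\label{thm:adjoint}
Let $V\subset\PP^{n-1}$, with $n\geq3$, be an ordinary hypersurface with linear centers. Then $V$ has no adjoint form if and only if it is of type I, of type II, or special.
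\end{thm}

\begin{proof}
The ``if'' part is immediate. For type II, note that the multiplicities of a monomial along two complementary coordinate subspaces add up to its degree.

For the converse, take a counterexample $V$ with $n$ minimal and then $d$ minimal. Lemma \ref{lem:count} applies to $V$. Since $V$ is not special, we have $t\geq2$, and $1\leq m_l\leq t$ for all $l$. Let $V_0$ be any component and $V'=V-V_0$. An adjoint form of $V'$, multiplied by $f_0$, would be an adjoint form of $V$. So by minimality,
\begin{equation}\label{eq:delete}
V'=V-V_0\text{ is of type I, of type II, or special.}
\end{equation}
In Steps 1--3 we use \eqref{eq:delete} to show that all components have degree greater than $t$. In Step 4 we contradict Lemma \ref{lem:count}(3).

\medskip\noindent\emph{Step 1. No component of $V$ is a hyperplane.}

Let $\Lambda=\{x=0\}$ be a hyperplane component, and put $V'=V-\Lambda$. We first show that $\Lambda$ is the span of a tight pair.

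No non-zero form of degree $t$ on $\Lambda$ has multiplicity at least $m_l$ along every $Z_l\cap\Lambda$. Indeed, extend such a form to $g\in S_t$. Then $g\equiv xh_l$ modulo $I_l^{m_l}$ for some $h_l\in S_{t-1}$; if $Z_l$ is a point outside $\Lambda$, this holds because $m_l\leq t$. Lemma \ref{lem:indep}(1) applies to $V'$, as $e'_l\geq e_l-1>0$. It gives $h\in S_{t-1}$ with $h\equiv h_l$ modulo $I_l^{m'_l}$ for all $l$. Then $g-xh$ is an adjoint form of $V$.

Let $L_0$ be the set of $l$ such that $Z_l$ is a hyperplane in $\Lambda$, and put
\[V''=V'|_\Lambda-\sum_{l\in L_0}m_lZ_l.\]
Away from the centers, $(\Lambda,V'')$ is log canonical by adjunction. Near the centers we restrict the normal crossings divisor on the blow-up to the strict transform of $\Lambda$. This shows that $V''$ is reduced and ordinary, and that each $Z_l$ with $l\in L_0$ is a component of it. Its centers are the non-empty $Z_l\cap\Lambda$ with $l\notin L_0$, with the same numbers $m_l$, and $t''=t-\sum_{l\in L_0}m_l$. By the previous paragraph, $V''$ has no adjoint form.

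If $n=3$, then $\Lambda$ is a line, and this says that $t''<0$. So $|L_0|\leq\deg V''=t''+3\leq2$, and $L_0$ is a tight pair. If $n\geq4$, then $|L_0|\leq1$, and the theorem holds for $V''$. If $L_0=\emptyset$, then $t''=t\geq2$, so $V''$ is of type II. If $L_0=\{\al\}$, then the centers of $V''$ are points outside its component $Z_\al$. This component has $\tau=-1$ for every pair, so $V''$ has no tight pair. It is therefore of type I, which means that $m_\be>t-m_\al$ for another center $Z_\be$ meeting $\Lambda$. In every case $V$ has a tight pair whose span contains $\Lambda$. As $V$ is not of type II, the span equals $\Lambda$.

Write $\Lambda=J_{\al\be}$ with $m_\al\geq m_\be$, so that $m_\al\geq2$. Every form of degree $t$ in $I_\al^{m_\al}\cap I_\be^{m_\be}$ vanishes on $\Lambda$. By Lemma \ref{lem:indep}(1), the other centers therefore miss $\Lambda$. They are points, with $m_l\leq t+1-m_\al\leq t-1=t'$. So $V'$ is not of type I. No two centers are complementary, so it is not of type II either. Thus $V'$ is special. By Lemma \ref{lem:special}, we have $t=2$, $m_\al=2$ and $m_\be=1$, and there are exactly $c_\al=r_\be+1$ other centers, each with $m_l=1$. The tight pairs of $V$ are the pairs that include $Z_\al$, and we have shown that every hyperplane component is the span of one of them.

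If $\dim Z_\be>0$, then $c_\al\geq3$, so $\Lambda$ is the only hyperplane component. Then $\mu'_\be=c_\be$ contradicts Lemma \ref{lem:special} for $V'$.

If $Z_\be$ is a point, then $c_\al=2$, and there are three centers besides $Z_\al$, all points. There are exactly three hyperplane components, each containing just one of these points. At each point $e_l=3$, of which the hyperplanes account for $2$. So for the non-linear components, the $e_{il}$ at the three points add up to $3$ in total. Each non-linear component accounts for at least $2$. Hence there is only one. It has degree $d-3=n$, and multiplicity $n-1$ at each of the points. Lemma \ref{lem:pair}(1) now shows that $n=3$ and that this irreducible plane cubic contains a line. This is absurd.

\medskip\noindent\emph{Step 2. Let $V_0$ be a component of minimal degree, and suppose that $d_0\leq t$. Then $d_0=2$ and $n\geq4$, and there is a center $Z_\al$, with $\al=\al(V_0)$, such that}
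\begin{itemize}
\item[(a)] \emph{$m_\al-\mu_{0\al}\geq t-1$, and $m_l\leq\mu_{0l}$ for $l\neq\al$;}
\item[(b)] \emph{if $Z_\al$ is a point, then some component is a quadric cone at $Z_\al$, and $\sum_{i\neq0}e_{i\al}\leq1$;}
\item[(c)] \emph{if $\dim Z_\al>0$, then at least two components are quadric cones at $Z_\al$, and some center is a point.}
\end{itemize}

We go through the cases of \eqref{eq:delete}, and construct an adjoint form of $V$ in all but one. Given coordinates $(x,y)$ with $Z_\al=\{y=0\}$, put
\[\theta=\sum_jx_j\frac{\partial}{\partial x_j}-e_{0\al}.\]
This operator rescales the monomials of $f_0$ and kills those of highest $x$-degree. So $\theta f_0$ has multiplicity at least $\mu_{0\al}+1$ along $Z_\al$. Along any center $Z_l$ it has multiplicity at least $\mu_{0l}-1$, and at least $\mu_{0l}$ if $Z_l$ is a coordinate subspace. Suppose that $Z_\be=\{x=0\}$ and that $(\al,\be)$ is tight for $V'$. Then $\theta f_0\neq0$, for otherwise $\tau_0=0$ and $V$ would be of type II.

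If $V'$ is of type II, with pair $(\al,\be)$, then $y_1^{m'_\al-1}x_1^{m'_\be}\,\theta f_0$ is an adjoint form, by Lemma \ref{lem:pair}(3).

If $V'$ is special, then by Lemma \ref{lem:special} its centers may be taken to be the coordinate points of $\PP^3$, and all other centers have $m'_l\leq-1$. Choose a coordinate point $Z_\al$ with $e_{0\al}>0$, and let $x_1$ be the coordinate not vanishing there. Then $\theta f_0\neq0$, since $x_1$ does not divide $f_0$, and $x_1\theta f_0$ is an adjoint form.

So $V'$ is of type I. As $t'\geq0$, some center has $m'_\al=t'+j$ with $j\geq1$. Then $m_\al=t+j-e_{0\al}$, so $j\leq e_{0\al}$. Lemma \ref{lem:pair}(1) gives $m'_l\leq1-j$ for $l\neq\al$. Let $T$ be the set of $l$ for which equality holds, that is, for which $(\al,l)$ is tight for $V'$. If $T=\emptyset$, then $y_1^{m'_\al}\partial_\al^jf_0$ is an adjoint form. So there is some $\be\in T$.

Suppose that $(\al,\be)$ is complementary. It is not tight, so $m_\al<t$ and $j<e_{0\al}\leq d_0$. We claim that $T=\{\be\}$. If $l\in T$ is another element, then $j\geq2$ by Lemma \ref{lem:pair}(3), so all components have degree at least $3$. For a component $V_i$ of $V'$, Lemma \ref{lem:pair}(2) and (3) give $\mu_{i\be}=e_{i\al}\leq\mu_{il}\leq1$. So $V_i$ has multiplicity at most one along every center except $Z_\al$, against Lemma \ref{lem:count}(2). This proves the claim. Take $Z_\be=\{x=0\}$. All monomials of $\theta f_0$ have $x$-degree at least $\mu_{0\be}=m_\be+j-1\geq j$. Hence
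\[y_1^{m'_\al-1}\,\partial_\al^{j-1}\theta f_0\]
is non-zero. It has degree $t$. Its multiplicity is at least $m_\al$ along $Z_\al$, at least $\mu_{0\be}-j+1=m_\be$ along $Z_\be$, and at least $\mu_{0l}-j\geq m_l$ along the other centers. So it is an adjoint form.

Therefore $\codim J_{\al\be}\geq2$. So $n\geq4$, and at least two components of $V'$ have $\tau_i=1$. If $\dim Z_\al>0$, these are cones at $Z_\al$. They cannot be cones at $Z_\be$ as well, so $Z_\be$ is a point. If $Z_\al$ is a point, then $e'_\al=2-j\leq1$ by \eqref{eq:e}, so one of them is a cone at $Z_\al$. By Step 1 and Lemma \ref{lem:count}(2), every cone at a center is a quadric. Hence $d_0=2$, and (a)--(c) hold.

\medskip\noindent\emph{Step 3. No component of $V$ is a quadric.}

Otherwise Step 2 applies to every quadric component $Q$. By (a), $Q$ is not a cone at $Z_{\al(Q)}$. Take $\al=\al(Q_0)$ for some quadric $Q_0$, and let $Q$ be a cone at $Z_\al$. Put $\be=\al(Q)\neq\al$, and let $Q'$ be a cone at $Z_\be$. Applying (a) to $Q_0$, $Q$ and $Q'$ shows that $m_\al$ and $m_\be$ lie between $t-1$ and $2$. So $t\leq3$.

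Suppose that $t=3$. Then $(\al,\be)$ is tight, and all $m_l\leq2$. No quadric component $Q''$ contains $J_{\al\be}$. Indeed, by (a) it does not contain $Z_{\al(Q'')}$, so we would have $\al(Q'')\notin\{\al,\be\}$, and then (a) would make it a cone at both $Z_\al$ and $Z_\be$. So the two or more components with $\tau_i=1$ have degree at least $3$, and are not cones. By Lemma \ref{lem:pair}(2), $Z_\al$ is a point. This contradicts the inequality in (b).

So $t=2$ and $d=n+3$, and point centers have $e_l\leq3$. If both $Z_\al$ and $Z_\be$ had positive dimension, the four cones given by (c) would force $e_l\geq4$ at a point center. From here on the roles of $\al$ and $\be$ are symmetric, so assume that $Z_\al$ is a point. By (b), at most two components are not cones at $Z_\al$.

Suppose that there are two cones at $Z_\be$. Then all other components are quadric cones at $Z_\al$. A third center $Z_l$ lies on at least $c_l+1$ components, and hence on $c_l-1=\codim J_{\al l}$ cones at $Z_\al$. The pair $(\al,l)$ is tight for their union. They are not cones at $Z_l$, so $Z_l$ is a point by Lemma \ref{lem:pair}(2). Thus $V$ has at least $n$ components, and $n+3=d\geq2n$. This contradicts $n\geq4$.

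So $Q'$ is the only cone at $Z_\be$, and $Z_\be$ is a point by (c). By symmetry, $Q$ is the only cone at $Z_\al$. Hence $V=Q+Q'+V_1$, with $V_1$ irreducible of degree $n-1\geq3$. By (b), we have $e_{1\al},e_{1\be}\leq1$. Lemma \ref{lem:pair}(1) now forces $n=4$ and $\mu_{1\al}=\mu_{1\be}=2$. All lines on a quadric cone in $\PP^3$ pass through its vertex. So $Q+Q'$ has multiplicity at most $c_l-1$ along every other center, and $m_l\leq\mu_{1l}-1$ there. Since $m_\al+m_\be\leq3$, we may assume that $m_\be=1$. Then $\partial_\al f_1$ is an adjoint form, a contradiction.

\medskip\noindent\emph{Step 4. Conclusion.}

By Steps 2 and 3, all $d_i\geq t+1\geq3$. So no component is a cone at a center.

We first show that there is no tight pair. By Lemma \ref{lem:pair}(2), such a pair $(\al,\be)$ consists of two points, and $n-2\geq2$ components have $\tau_i=1$. Each term of
\[\sum_i(d_i-\tau_i)=e_\al+e_\be=t+3\]
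is at least $t$. Hence $n=4$ and $V=V_1+V_2$, with $d_1=t+1$ and $d_2=4$. As $\tau_2=1$, we may assume that $\mu_{2\al}=3$, so that $m_\al=\mu_{1\al}$. For $l\neq\al$, Lemma \ref{lem:pair}(1) gives $\mu_{2l}\leq2$. If $Z_l$ is a line it gives $\mu_{2l}\leq1$, since $V_2$ contains no plane. Thus $m_l\leq\mu_{1l}-1$, and $\partial_\al f_1$ is an adjoint form. This is a contradiction, so $m_l+m_{l'}\leq t$ for all pairs.

Now let $Z_1$ be as in Lemma \ref{lem:count}(3). We claim that
\begin{equation}\label{eq:claim}
e_{il}\geq m_l\quad\text{for all $i$ and all }l\neq1.
\end{equation}
By Lemma \ref{lem:count}(2), we have $e_{i1}\geq d_i/2-1\geq d_i(\frac12-\frac1{t+1})$. Therefore
\[m_1\geq(t+1)e_1/d\geq(t-1)/2.\]
If $m_1=(t-1)/2$, then all $d_i=t+1$ and $\mu_{i1}=(t+3)/2$. So $e_{il}\geq\mu_{i1}-1=t-m_1\geq m_l$. Otherwise $m_1\geq t/2$, and then $m_l\leq\floor{t/2}\leq\ceil{d_i/2-1}\leq e_{il}$. This proves \eqref{eq:claim}.

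For $l\neq1$ we have $u_1\geq m_l+1$ and $\mu_{i1}\leq e_{il}+1$. Hence
\[u_1e_l-\mu_1m_l=\sum_i(u_1e_{il}-\mu_{i1}m_l)\geq\sum_i(e_{il}-m_l)\geq0.\]
By Lemma \ref{lem:count}(3), equality holds throughout. Putting $m=t-m_1$, this means that $m_l=e_{il}=m$ and $\mu_{i1}=m+1$, for all $i$ and all $l\neq1$. There are at least two centers other than $Z_1$. For such a pair, $2m\leq t$ and $\tau_i=d_i-2m\leq1$. As $d_i\geq t+1$, we obtain $t=2m$ and $d_i=t+1$. So $m_l=m$ and $\mu_{il}=m+1$ for every center, including $Z_1$. Any non-zero first partial derivative of any $f_i$ is then an adjoint form. This final contradiction proves the theorem.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The special configurations}\label{sec:special}

A special $V$ satisfies condition (3) of Theorem \ref{thm:main}, by Lemma \ref{lem:special}. Here contribution depends on the exponents $b_i$.

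\begin{thm}\label{thm:special}
Let $E$ be created by a point blow-up, and suppose that $V$ is special.
\begin{enumerate}
\item $E$ contributes a candidate $\lambda$ if and only if
\[\sum_i\{\lambda b_i\}d_i=n\qquad\text{and}\qquad\sum_i\{\lambda b_i\}\mu_{il}<c_l\ \text{ for all }l.\]
In particular, $E$ does not contribute $1-1/a$.
\item If $F$ is reduced, then $E$ contributes a jumping number if and only if $c_l>n/2$ for all $l$. In that case it contributes $n/(n+2)$.
\item If $X_0=X$, then $E$ is not contracted in the log canonical model.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:contribution} and \eqref{eq:J}. The integer $\deg\Gamma_\lambda$ is less than $d=n+2$, and contribution requires it to be at least $n$. Suppose that it equals $n+1$, as it does for $\lambda=1-1/a$. Then $V-\Gamma_\lambda$ is effective of degree one, so $\mult_{Z_l}\Gamma_\lambda\geq\mu_l-1=c_l$. A section would be a linear form vanishing on all centers, and there is none. If $\deg\Gamma_\lambda=n$, there is a section if and only if $\J(\Gamma_\lambda)$ is trivial. This proves (1).

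If $F$ is reduced, the conditions become $\{\lambda\}=n/(n+2)$ and $n(c_l+1)<(n+2)c_l$. This is (2).

For (3), use Lemma \ref{lem:special} to split the coordinates into blocks, one for each center. Then $A_1$ contains every product of two coordinates from different blocks. There are at least three blocks, so each $x_i/x_j$ is a quotient $x_ix_k/x_jx_k$ of two such products. Hence $A_1$ defines a birational map, and Lemma \ref{lem:residue} applies.
\end{proof}

Points have codimension $n-1>n/2$. So Theorems \ref{thm:main} and \ref{thm:special}, together with Proposition \ref{prop:BV}(3), give a statement with no exceptions.

\begin{cor}
Suppose that $F$ is reduced, and that $V$ is ordinary and its centers are points. Then $E$ contributes a jumping number if and only if it is not contracted in the log canonical model, if and only if $d\geq n+1$ and $\mu_l\leq d-2$ for all $l$.
\end{cor}

\section{Counterexamples}\label{sec:counter}

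\subsection{Special configurations}
These occur in every dimension, and they cannot be included in Theorem \ref{thm:main}.

\begin{example}\label{ex:isolated}
For $n=3$, let $F=x^2yz(xy+yz+zx)$. The quintic $V$ has ordinary triple points at the three coordinate points, so it is special. Among the candidates in $(0,1]$, only $\lambda=\frac23$ satisfies $\deg\Gamma_\lambda=3$. But $\Gamma_{2/3}$ has multiplicity $2$ at $(1:0:0)$. So the conditions of Theorem \ref{thm:special}(1) never hold.

For $n\geq4$, consider the subspace $Z_1=\{x_{n-1}=x_n=0\}$ and the two coordinate points outside it. Let $q$ be a general quadratic form vanishing on all three, and let $F=x_1\cdots x_n\,q$. The blow-up of the three subspaces is a smooth toric variety, on which these quadrics form a base point free system. By Bertini's theorem $V$ is ordinary, with $\mu_l=c_l+1$ along each of the three, so it is special. As $c_1=2\leq n/2$, the condition of Theorem \ref{thm:special}(2) fails.

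In both cases, let $D=\{F+G=0\}\subset\A^n$, with $G$ a general form of degree $\deg F+1$. By Bertini's theorem, $D$ is smooth away from the origin. The divisor obtained by blowing up the origin contributes no jumping number, and by Theorem \ref{thm:special}(3) it is not contracted. So the conjecture of Smith and Thompson fails for isolated hypersurface singularities in $\A^n$, for every $n\geq3$.
\end{example}

\begin{example}
The hypothesis $X_0=X$ in Theorem \ref{thm:special}(3) is needed. Let $D\subset\A^3$ be given by $h=w(u^2w+v^2+vw)$. Blow up the line $u=v=0$, and then the strict transform of the line $v=w=0$. In one chart we have $(u,v,w)=(z,xz,xy)$ and $h=x^2yz(xy+yz+zx)$. Blowing up the origin of this chart gives a divisor $E$ with the same form $F$ as in Example \ref{ex:isolated}.

Here $du\,dv\,dw/h=\pm z\,dx\,dy\,dz/f$, so all elements of $R_k$ are divisible by $z^k$. Elements of $A_k$ have degree $2k$, and degree at most $k$ in $z$. Thus $\dim R_k\leq k+1$, and $E$ is contracted in the log canonical model.
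\end{example}

\subsection{Non-linear and infinitely near centers}
In the next two examples, $D=\{F=0\}\subset\A^n$ is a cone, and $E$ is obtained by blowing up the origin.

\begin{example}
Let $n=6$, let $P$ be the projective space of symmetric $3\times3$ matrices, and let $Z$ be the Veronese surface of matrices of rank one. The $2\times2$ minors generate the ideal of $Z$ and define a birational map. The blow-up of $Z$ is the variety of complete conics. On it, the strict transform of the determinant is smooth and transversal to the exceptional divisor. Let $\Phi$ be a general quartic form in the minors.

For $F=\Phi$, the hypersurface $V$ is ordinary with the single center $Z$, and $(d,\mu)=(8,4)$. Condition (3) of Theorem \ref{thm:main} holds. Since $A_1$ contains the minors, $E$ is not contracted. By Lemma \ref{lem:contribution}, only $\frac68$ and $\frac78$ could be contributed in $(0,1]$. They require a non-zero form of degree $0$ or $1$ vanishing on $Z$. So $E$, which can be taken to have Picard number two, contributes nothing.

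Excluding the degree $n+2$ does not restore the theorem. For $F=\det\cdot\,\Phi$ we have $(d,\mu)=(11,6)$, and condition (3) holds again. The space $A_1$ contains the minors multiplied by $\det$, so $E$ is not contracted. An adjoint form would be a quartic with multiplicity $3$ along $Z$. It would vanish on every plane spanned by three points of $Z$, and these planes cover $P$. So $E$ does not contribute $1-1/a$.
\end{example}

\begin{example}
Let $n=3$, and let the reduced form $F$ define the union of a smooth conic, a tangent line and a general line. The minimal log resolution $\sigma:E\to\PP^2$ blows up two infinitely near points. This configuration is the one considered in \cite[Section 6]{BV16}. By Lemma \ref{lem:contribution}, only $\frac34$ could be contributed in $(0,1]$. It is not, since the tacnode has log canonical threshold $\frac34$.

Take for $Y$ the total space of $\sigma^*\Oc(-1)$. Then $K_Y+\Delta$ is the pullback of $K_E+B$, where $B=(\sigma^*V)_{red}$. So $R_k=H^0(E,k(K_E+B))$. In the usual basis $\ell,\epsilon_1,\epsilon_2$ of the Picard group, we have $K_E+B=\ell-\epsilon_2$, and
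\[2(K_E+B)=(2\ell-\epsilon_1-\epsilon_2)+(\epsilon_1-\epsilon_2).\]
The first summand is the strict transform of the conic, which has self-intersection $2$, and the second is effective. So $K_E+B$ is big. Thus $E$ is not contracted, although it contributes no jumping number.
\end{example}

\begin{thebibliography}{Yoo18}

\bibitem[BV16]{BV16} H.~Baumers and W.~Veys, \emph{Contribution of jumping numbers by exceptional divisors}, with an appendix by K.~E.~Smith and K.~Tucker, arXiv:1607.08815.

\bibitem[Bud08]{Bud08} N.~Budur, \emph{Jumping numbers of hyperplane arrangements}, arXiv:0802.0878.

\bibitem[BSZ26]{BSZ26} N.~Budur, Q.~Shi and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[Cra67]{Cra67} H.~H.~Crapo, \emph{A higher invariant for matroids}, J.\ Combinatorial Theory \textbf{2} (1967), 406--417.

\bibitem[JSY25]{JSY25} S.-J.~Jung, M.~Saito and Y.~Yoon, \emph{Spectrum of cones of projective hypersurfaces with singularities isolated}, arXiv:2504.16721.

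\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Laz09]{Laz09} R.~Lazarsfeld, \emph{A short course on multiplier ideals}, arXiv:0901.0651.

\bibitem[ST07]{ST07} K.~E.~Smith and H.~M.~Thompson, \emph{Irrelevant exceptional divisors for curves on a smooth surface}, arXiv:math/0611765.

\bibitem[Tuc10]{Tuc10} K.~Tucker, \emph{Jumping numbers on algebraic surfaces with rational singularities}, arXiv:0801.0734.

\bibitem[Yoo18]{Yoo18} Y.~Yoon, \emph{Spectrum of projective plane curve arrangements with ordinary singularities}, arXiv:1804.03863.

\end{thebibliography}

\end{document}
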